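\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\var}{\mathbb{V}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\Lt}[1]{\|#1\|_{L^2}}
\newcommand{\cf}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\begin{center}
  \large\textbf{A direct proof of the error bounds for\\
  nonnormal small jump approximation}\\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Chi bounded the total variation error made when the small jumps of an
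  infinitely divisible random variable are replaced by a
  Poisson-Gamma-Normal variable with matching cumulants.  We give a short
  proof of this bound and of its multivariate counterpart.  The proof
  compares the two characteristic functions directly, with no Lindeberg
  replacement, intermediate distributions, smoothing, or limit theorem.
  In the univariate case it gives smaller constants and does not use the
  Gamma form of the approximation.
\end{abstract}

\section{Introduction}
An infinitely divisible (i.d.) random variable $X$ with infinite L\'evy
measure is often hard to sample exactly.  The usual remedy is to write
$X=X_r+\Delta_r$, where $\Delta_r$ collects the jumps of size at least
$r$, and to replace $X_r$ by something simpler.  Normal approximation is
treated in \cite{LH,AR,CR}.  Chi \cite{Chi} proposed instead a
Poisson-Gamma-Normal (PGN) variable $T_r$ that shares with $X_r$ all
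cumulants of order less than some $q\ge5$.  The main result of that paper,
its Theorem~1, bounds the total variation error by
\[
  C(r)\,(|\kappa|_{q,X_r}+|\kappa|_{q,Y_r})/\kappa_{2,X_r}^{q/2},
\]
where $Y_r$ is the jump part of $T_r$, $|\kappa|_q$ is the $q$th absolute
moment of the L\'evy measure, and $C(r)$ is explicit.  Its Theorem~2 is
the multivariate counterpart.  All our references to \cite{Chi} are to the
arXiv version.

The proof in \cite{Chi}, which is the only earlier one we know of, has
several stages.  Both variables are smoothed by a small Gaussian and cut
into $n$ independent pieces, which are exchanged one at a time by
Lindeberg's method.  This calls for $L^1$ bounds on the $q$th derivatives
of all the intermediate densities.  A limit theorem for the moments of the
pieces (\cite{AR}, Lemma~3.1; \cite{Chi}, Proposition~1) is then needed to
let $n\to\infty$.  Finally the smoothing is removed, using the regularity
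of the density of $X_r$ and an approximation of Borel sets.

Two observations let us omit all of these stages.  First, when the
cumulants match, the difference of the two characteristic exponents is a
Taylor remainder.  This bounds the difference of the characteristic
functions and its derivative, and the three terms in Chi's $C(r)$ follow
at once from Plancherel's theorem.  Second, the decay of an i.d.\
characteristic function at low frequencies is controlled by the second and
fourth cumulants alone.  Since $q\ge5$, $T_r$ inherits this decay from
$X_r$, and the incomplete Gamma estimates of \cite{Chi} are not needed.

The tools are classical.  Bounding an $L^1$ norm by the Cauchy--Schwarz
inequality and Plancherel's theorem goes back to Carlson and Beurling; see
\cite{Bob}, Section~4, for a survey of Fourier bounds on total variation.
Chi uses this device, with the same weight as ours, on the derivatives of
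the intermediate densities (\cite{Chi}, Lemmas~7 and~11), and remarks that
Fourier analysis alone may give a bound in Kolmogorov distance.  Jacod and
Rei\ss\ \cite{JR} apply the device directly to the difference of two
particular i.d.\ laws in order to prove a minimax lower bound; see also
\cite{Pap}.  Theirs is the closest precedent for our method.  We keep from
\cite{Chi} the standardization, the high-frequency estimate, and the
elementary bounds on the derivatives of a single exponent, and prove them
again below.  Other total variation bounds for L\'evy marginals are given
in \cite{MR}, where both laws have a Gaussian component, and in
\cite{CDM}, where the small jumps are replaced by a Gaussian.

Section~\ref{s:prelim} fixes notation and lists the standard facts we use.
Sections~\ref{s:uni} and~\ref{s:multi} state the univariate and
multivariate bounds.  Section~\ref{s:main} derives them from two lemmas,
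which are proved in Section~\ref{s:aux}.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
For $x\in\R^d$, $\nm x$ is the Euclidean norm and $x'$ the transpose.  We
write $\partial_l$ for the derivative in the $l$th coordinate, and
\[
  h=\lfloor d/2\rfloor+1,\qquad C_0=11/12.
\]
The characteristic function of $W$ is $\psi_W(t)=\mean e^{\iu\ip tW}$, and
$\dtv(U,V)=\sup_B|\pr\{U\in B\}-\pr\{V\in B\}|$.  This distance is
invariant under invertible linear maps, and it does not increase when an
independent variable is added to both $U$ and $V$.

\subsection{Basic facts}
Let $W\in\R^d$ be i.d.\ with mean $0$ and finite variance.  If $K_W$ is
its Gaussian covariance and $\lambda_W$ its L\'evy measure, then
$\psi_W=e^{-\Psi_W}$, where
\begin{equation}\label{e:LK}
  \Psi_W(t)=\tfrac12t'K_Wt+\int(1+\iu\ip tx-e^{\iu\ip tx})\,\lambda_W(\dd x).
\end{equation}
Its covariance is $\var(W)=K_W+\int xx'\,\lambda_W(\dd x)$, and its
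cumulants of order $|\alpha|\ge3$, when they exist, are
$\kappa_{\alpha,W}=\int x^\alpha\,\lambda_W(\dd x)$.  For an integer
$j\ge2$ put $|\kappa|_{j,W}=\int\nm x^j\,\lambda_W(\dd x)$.  If this is
finite, then $\mean\nm W^j<\infty$ (\cite{Sato}, Section~25) and
\eqref{e:LK} may be differentiated $j$ times under the integral sign.

We use Plancherel's theorem in the following form.  If the Fourier
transform $g$ of a finite signed measure on $\R^d$ is in $L^2$, then the
measure has a density $f$, and $\int f^2=(2\pi)^{-d}\Lt g^2$.

Let $e_k(y)=e^{\iu y}-\sum_{0\le j<k}(\iu y)^j/j!$, so that
$e_k(y)=e^{\iu y}$ for $k\le0$ and $e_k'=\iu e_{k-1}$ for all $k$.  By
Taylor's formula, for real $y$ and $k\ge0$,
\begin{equation}\label{e:taylor}
  |e_k(y)|\le|y|^k/k!,\qquad 2(1-\cos y)\ge y^2-y^4/12.
\end{equation}
For complex $a$ and $b$, integration along the segment joining them gives
\begin{equation}\label{e:exp}
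  |e^{-a}-e^{-b}|\le|a-b|\max\{|e^{-a}|,|e^{-b}|\}.
\end{equation}

\section{Univariate Poisson-Gamma-Normal approximation}\label{s:uni}
\subsection{Cumulant matching}
Let $X\in\R$ be i.d.\ with L\'evy measure $\lambda$ and no Gaussian
component.  For $r>0$ write $X=X_r+\Delta_r$ with independent i.d.\
summands, where $X_r$ has mean $0$ and L\'evy measure
$\cf{|u|<r}\lambda(\dd u)$.  Thus
$\kappa_{2,X_r}=\int_{|u|<r}u^2\,\lambda(\dd u)$.  We approximate $X$ by
$\Delta_r+T_r$, with
\begin{equation}\label{e:T}
  T_r=Y_r+Z_r.
\end{equation}
Here $\Delta_r$, $Y_r$, $Z_r$ are independent, $Y_r$ is any i.d.\ variable
with mean $0$ and no Gaussian component, and $Z_r$ is normal with mean $0$
and variance at least $\sigma(r)^2>0$.

In the PGN approximation, $Y_r$ has L\'evy density $m(r)u^pe^{-u/s(r)}$ on
$(0,\infty)$ and $Z_r$ has variance $\sigma(r)^2$, the parameters being
chosen to match cumulants.  For symmetric $X$, $T_r$ is the difference of
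two independent copies of such a variable.  Both cases are of the form
\eqref{e:T}.

\subsection{Error bound for approximation}
\begin{theorem}\label{t:uni}
  Fix $r\in(0,\infty)$ and $q\ge5$.  Let $T_r$ be as in \eqref{e:T}, with
  $\kappa_{j,X_r}=\kappa_{j,T_r}$ for $2\le j<q$.  Define $L(t,r)$ and
  $Q_j(r)\in(0,\infty]$ by
  \begin{align*}
    L(t,r)&=\frac{t^2}2\min\{C_0\kappa_{2,X_{1/|t|}},\ \sigma(r)^2\},\\
    Q_j(r)^2&=\frac{\Gamma(j+1/2)}{2C_0^{j+1/2}}
    +\kappa_{2,X_r}^{j+1/2}\int_{1/r}^\infty t^{2j}e^{-2L(t,r)}\,\dd t.
  \end{align*}
  Then
  \begin{equation}\label{e:uni}
    \dtv(X,\Delta_r+T_r)\le\frac12\cdot
    \frac{|\kappa|_{q,X_r}+|\kappa|_{q,Y_r}}{q!\,\kappa_{2,X_r}^{q/2}}
    \,[qQ_{q-1}(r)+Q_q(r)+Q_{q+1}(r)].
  \end{equation}
\end{theorem}

\noindent{\it Remark.}
\begin{enumerate}[itemsep=0ex,topsep=.5ex]
\item Theorem~1 of \cite{Chi} is \eqref{e:uni} without the factor $1/2$,
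  and with $C_0$ replaced by $C_1^2$ in $L$ and by $C_1^2C_2$ in the first
  term of $Q_j^2$.  There $C_1=\sin1$ and
  $C_2=\inf_{p>0}\Gamma(p)^{-1}\int_0^pu^{p-1}e^{-u}\,\dd u\le1$.  Since
  $C_1^2C_2\le C_1^2<0.71<C_0$, none of these changes decreases the bound.
  So that theorem follows from Theorem~\ref{t:uni}, in both the asymmetric
  and the symmetric case.
\item The Gamma form of $Y_r$ and the hypothesis $s(r)<r/(p+3)$ of
  \cite{Chi} are not required.
\end{enumerate}

\section{Multivariate Poisson-Gamma-Normal approximation}\label{s:multi}
\subsection{Radial cumulant matching}
We recall the setting of \cite{Chi}, Section~4.  Let $X\in\R^d$ be i.d.\
with no Gaussian component and with L\'evy measure
$\lambda(\dd u\,|\,\theta)\,\nu(\dd\theta)$ in polar coordinates
$x=u\theta$.  Here $\nu$ is a finite measure on the unit sphere $S$, and
$K_\nu=\int\theta\theta'\,\nu(\dd\theta)$ is positive definite.  Given
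$\tau>0$ and measurable functions $r_\tau,m_\tau,s_\tau>0$ and
$p_\tau\ge-1$, defined $\nu$-a.e.\ on $S$, put
\begin{align*}
  \lambda_\tau(\dd u,\dd\theta)
  &=\cf{u<r_\tau(\theta)}\,\lambda(\dd u\,|\,\theta)\,\nu(\dd\theta),\\
  \gamma_\tau(\dd u,\dd\theta)
  &=m_\tau(\theta)u^{p_\tau(\theta)}e^{-u/s_\tau(\theta)}\,\dd u\,\nu(\dd\theta).
\end{align*}
Let $X_\tau$ and $Y_\tau$ be i.d.\ with mean $0$, no Gaussian component,
and L\'evy measures $\lambda_\tau$ and $\gamma_\tau$.  Then
$X=X_\tau+\Delta_\tau$ is approximated by $\Delta_\tau+T_\tau$, where
$T_\tau=Y_\tau+\tau Z$, $Z\sim N(0,K_\nu)$, and the summands are
independent.  In \cite{Chi} the four functions are chosen ray by ray so
that
\begin{equation}\label{e:match}
  \kappa_{\alpha,X_\tau}=\kappa_{\alpha,T_\tau},\qquad2\le|\alpha|<q,
\end{equation}
all these cumulants being finite.  We need only \eqref{e:match}, however
it is achieved.

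\subsection{Error bound for approximation}
Let $A_\tau$ be the positive definite square root of
$\var(X_\tau)=\var(T_\tau)$.  For $z>0$, let $\varrho_\tau(z)$ be the
least of all the eigenvalues of the two matrices
$C_0A_\tau^{-1}M_\tau(z)A_\tau^{-1}$ and
$\tau^2A_\tau^{-1}K_\nu A_\tau^{-1}$, where
\[
  M_\tau(z)=\int u^2\theta\theta'\,\cf{\nm{uA_\tau^{-1}\theta}<z}\,
  \lambda_\tau(\dd u,\dd\theta).
\]

\begin{theorem}\label{t:multi}
  Suppose that \eqref{e:match} holds for some $q\ge5$ and that, under $\nu$,
  \[
    R^*:=\esssup\nm{A_\tau^{-1}\theta}\,r_\tau(\theta)\le1,\qquad
    S^*:=\esssup\,[p_\tau(\theta)+h+1]\,\nm{A_\tau^{-1}\theta}\,
    s_\tau(\theta)\le1.
  \]
  Then
  \begin{equation}\label{e:multi}
    \dtv(X,\Delta_\tau+T_\tau)\le\frac{G(d,q,\tau)}{q!}
    \int\nm{uA_\tau^{-1}\theta}^q\,(\lambda_\tau+\gamma_\tau)(\dd u,\dd\theta),
  \end{equation}
  where, for a constant $c(d,q)$ that depends only on $d$ and $q$,
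  \[
    G(d,q,\tau)=c(d,q)\Bigl(1+\int_{1/R^*}^\infty
    s^{2q+2h+d-1}e^{-\varrho_\tau(1/s)s^2}\,\dd s\Bigr)^{1/2}.
  \]
\end{theorem}

\noindent{\it Remark.}
Theorem~2 of \cite{Chi} has $C_1^2$ in place of $C_0$ and the $\ell^1$
norm in place of the Euclidean norm in \eqref{e:multi}.  Neither change
decreases the bound.  So that theorem follows, and its unspecified
polynomial $L_{d,q}(s)$ can be taken to be $s^{2q+2h+d-1}$.  Its
hypothesis $(p_\tau+3)s_\tau\le r_\tau$ is not required.

\section{Proofs of main results}\label{s:main}
Both theorems rest on two lemmas.  The first is the inequality of
Carlson--Beurling type.

\begin{lemma}\label{l:tv}
  Let $U,V\in\R^d$ have finite moments of order $h$, and let
  $g=\psi_U-\psi_V$.  Then
  \[
    \dtv(U,V)\le b_d\Bigl(\Lt g+\sum_{l=1}^d\Lt{\partial_l^hg}\Bigr),
  \]
  where $b_d<\infty$ depends only on $d$, and $b_1=1/(2\sqrt2)$.
\end{lemma}

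The second contains the two observations made in the Introduction.

\begin{lemma}\label{l:exp}
  Let $q\ge5$, and let $U,V\in\R^d$ be i.d.\ with mean $0$, covariance
  $I$, and the same cumulants of order less than $q$.  Put
  \[
    \mu_j=|\kappa|_{j,U}+|\kappa|_{j,V},\qquad D=\Psi_V-\Psi_U,\qquad
    \phi=\max\{|\psi_U|,|\psi_V|\}.
  \]
  Suppose that $\mu_q<\infty$ and that $\lambda_U$ is carried by
  $\{\nm x\le R\}$.  Let $\varrho(z)$ be the least of all the eigenvalues
  of $C_0\int_{\nm x<z}xx'\,\lambda_U(\dd x)$ and $K_V$.  Then for
  $1\le l\le d$,
  \begin{enumerate}[label=\textup{\arabic*)},itemsep=.3ex,topsep=.5ex]
  \item $|\partial_l^jD(t)|\le\mu_q\nm t^{q-j}/(q-j)!$ for $0\le j\le q$;
  \item $|\partial_l\Psi_W(t)|\le d\nm t$ for $W=U,V$;
  \item $\phi(t)^2\le e^{-C_0\nm t^2}$ if $\nm t\le1/R$, and
    $\phi(t)^2\le e^{-\varrho(1/\nm t)\nm t^2}$ if $\nm t>1/R$.
  \end{enumerate}
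\end{lemma}

\subsection{Univariate case}
Let $v=\kappa_{2,X_r}^{1/2}$, $U=X_r/v$, and $V=T_r/v$, so that
$\dtv(X,\Delta_r+T_r)\le\dtv(U,V)$.  We may assume that
\[
  \delta:=\frac{\mu_q}{q!}=\frac{|\kappa|_{q,X_r}+|\kappa|_{q,Y_r}}{q!\,v^q}
\]
is finite.  Then Lemma~\ref{l:exp} applies with $d=1$ and $R=r/v$.  The
function $g=\psi_U-\psi_V$ has derivative $g'=D'\psi_V-\Psi_U'\,g$.  So
\eqref{e:exp} and parts 1) and 2) of the lemma give
\[
  |g(t)|\le\delta\,|t|^q\phi(t),\qquad
  |g'(t)|\le\delta\,(q|t|^{q-1}+|t|^{q+1})\,\phi(t).
\]
For $t>v/r$ we have
$\int_{|x|<1/t}x^2\,\lambda_U(\dd x)=\kappa_{2,X_{v/t}}/v^2$.  Also
$K_V\ge\sigma(r)^2/v^2$, and hence $\varrho(1/t)t^2\ge2L(t/v,r)$.  By
part 3),
\[
  \Lt{t^j\phi}^2\le2\int_0^\infty t^{2j}e^{-C_0t^2}\,\dd t
  +2\int_{v/r}^\infty t^{2j}e^{-2L(t/v,r)}\,\dd t=2Q_j(r)^2.
\]
Lemma~\ref{l:tv} now yields
\[
  \dtv(U,V)\le\frac{\Lt g+\Lt{g'}}{2\sqrt2}
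  \le\frac\delta2\,[Q_q(r)+qQ_{q-1}(r)+Q_{q+1}(r)].
\]
This proves Theorem~\ref{t:uni}.\qed

\subsection{Multivariate case}
The argument is the same, with $h$ derivatives instead of one.  Let
$U=A_\tau^{-1}X_\tau$ and $V=A_\tau^{-1}T_\tau$, so that
$\dtv(X,\Delta_\tau+T_\tau)\le\dtv(U,V)$.  The L\'evy measures of $U$ and
$V$ are the images of $\lambda_\tau$ and $\gamma_\tau$ under
$(u,\theta)\mapsto uA_\tau^{-1}\theta$.  Thus the integral in
\eqref{e:multi} is $\mu_q$, which we may assume finite, and
Lemma~\ref{l:exp} applies with $R=R^*$ and $\varrho=\varrho_\tau$.

For $W=U,V$ and $2\le j<h$ we have $|\kappa|_{j+1,W}\le|\kappa|_{j,W}$.
For $U$ this holds because $R^*\le1$.  For $V$ it follows from $S^*\le1$
and the identity
\[
  \int_0^\infty u^{p+j+1}e^{-u/s}\,\dd u
  =(p+j+1)\,s\int_0^\infty u^{p+j}e^{-u/s}\,\dd u,
\]
applied on each ray.  In particular $U$ and $V$ have finite moments of
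order $h$.  Differentiating \eqref{e:LK}, we get
$|\partial_l^j\Psi_W|\le\tr K_W+|\kappa|_{2,W}=d$ for $2\le j\le h$, and
$|\partial_l^jD|\le\mu_j\le\mu_q$ for $q<j\le h$.  Put
$w=\max\{1,\nm t\}$ and $g=\psi_U-\psi_V$.  Together with
Lemma~\ref{l:exp} and \eqref{e:exp}, these bounds give
\begin{equation}\label{e:factors}
  |g|\le\mu_qw^q\phi,\qquad|\partial_l^jD|\le\mu_qw^q,\qquad
  |\partial_l^j\Psi_W|\le d\,w,\qquad1\le j\le h.
\end{equation}

By the product rule and induction, $\partial_l^h\psi_W$ is a sum of at
most $h!$ terms
\[
  \pm\,\psi_W\,\partial_l^{j_1}\Psi_W\cdots\partial_l^{j_n}\Psi_W,\qquad
  j_1,\dots,j_n\ge1,\quad j_1+\dots+j_n=h,
\]
whose signs and indices do not depend on $W$.  In each term, change $U$ to
$V$ one factor at a time.  There are at most $h+1$ factors, and by
\eqref{e:factors} each change alters the term by at most
$\mu_qw^q(d\,w)^h\phi$.  Hence $|\partial_l^hg|$, as well as $|g|$, is at
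most $(h+1)!\,d^h\mu_qw^{q+h}\phi$, and Lemma~\ref{l:tv} gives
\[
  \dtv(U,V)\le b_d\,(d+1)\,(h+1)!\,d^h\,\mu_q\,\Lt{w^{q+h}\phi}.
\]
Finally, by part 3) of Lemma~\ref{l:exp} and $1/R^*\ge1$,
\[
  \Lt{w^{q+h}\phi}^2\le\int_{\R^d}w^{2q+2h}e^{-C_0\nm t^2}\,\dd t
  +|S|\int_{1/R^*}^\infty s^{2q+2h+d-1}e^{-\varrho_\tau(1/s)s^2}\,\dd s,
\]
where $|S|$ is the area of the unit sphere.  The first integral is finite
and depends only on $d$ and $q$.  This proves Theorem~\ref{t:multi}.\qed

\section{Proofs of auxiliary results}\label{s:aux}
\begin{proof}[Proof of Lemma~\ref{l:tv}]
  We may assume that the right side is finite.  By Plancherel's theorem,
  the difference of the laws of $U$ and $V$ has a density $f$.  The
  integrable function $(\iu x_l)^hf(x)$ has Fourier transform
  $\partial_l^hg$.  Let $P(x)=1+\sum_lx_l^{2h}$ and $J=\int\dd x/P(x)$,
  which is finite because $2h>d$.  By the Cauchy--Schwarz inequality and
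  Plancherel's theorem,
  \[
    4\,\dtv(U,V)^2=\Bigl(\int|f|\Bigr)^2\le J\int Pf^2
    =\frac J{(2\pi)^d}\Bigl(\Lt g^2+\sum_{l=1}^d\Lt{\partial_l^hg}^2\Bigr).
  \]
  So we can take $b_d=\frac12(2\pi)^{-d/2}J^{1/2}$.  For $d=1$, $J=\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exp}]
  Let $W$ be $U$ or $V$.

  1) By \eqref{e:LK} and $\var(W)=I$,
  \[
    -\Psi_W(t)=-\frac{\nm t^2}2
    +\sum_{k=3}^{q-1}\frac{\iu^k}{k!}\int\ip tx^k\,\lambda_W(\dd x)
    +\int e_q(\ip tx)\,\lambda_W(\dd x).
  \]
  Since the cumulants match, only the last term depends on $W$.  Therefore
  \[
    \partial_l^jD(t)=\int(\iu x_l)^je_{q-j}(\ip tx)\,
    [\lambda_U(\dd x)-\lambda_V(\dd x)].
  \]
  By \eqref{e:taylor}, the integrand has modulus at most
  $\nm x^q\nm t^{q-j}/(q-j)!$.  This justifies the differentiation and
  gives the bound.

  2) We have
  $\partial_l\Psi_W(t)=(K_Wt)_l-\int\iu x_l\,e_1(\ip tx)\,\lambda_W(\dd x)$.
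  Its modulus is at most
  $(\tr K_W+|\kappa|_{2,W})\nm t=\tr(\var(W))\nm t=d\nm t$.

  3) By \eqref{e:taylor} and $\var(W)=I$,
  \begin{equation}\label{e:re}
    2\re\Psi_W(t)=t'K_Wt+\int2(1-\cos\ip tx)\,\lambda_W(\dd x)
    \ge\nm t^2-\frac1{12}\int\ip tx^4\,\lambda_W(\dd x).
  \end{equation}
  Since $q\ge5$, the last integral is the same for $V$ as for $U$.  If
  $\nm t\le1/R$, then $|\ip tx|\le1$ for $\lambda_U$-a.e.\ $x$, so this
  integral is at most $\int\ip tx^2\,\lambda_U(\dd x)\le\nm t^2$.  As
  $|\psi_W|^2=e^{-2\re\Psi_W}$, the first bound follows.

  For the second, \eqref{e:taylor} gives $2(1-\cos y)\ge C_0y^2$ when
  $|y|\le1$.  So by the equality in \eqref{e:re},
  \[
    2\re\Psi_U(t)\ge C_0\int_{\nm x<1/\nm t}\ip tx^2\,\lambda_U(\dd x),
    \qquad2\re\Psi_V(t)\ge t'K_Vt.
  \]
  Both right sides are at least $\varrho(1/\nm t)\nm t^2$.
\end{proof}

\end{document}
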